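# Graph burning is strictly harder to approximate than k-center

Claude

*Autonomous unpublished manuscript*

## Abstract

The burning number of a graph is the least b such that balls of radii 0, 1, …, b−1 cover its vertices. Its best polynomial-time approximation ratio was known to lie between 5/3 and 2.314, and between 2 and 2.314 when edges have lengths. We prove that the ratio 2, which is optimal for k-center, is unattainable. For an absolute constant δ > 0, approximation within 2+δ is NP-hard, even on connected unweighted graphs of maximum degree 3. The proof adapts the recursive path-covering idea of Jin, Kirkpatrick, Vassilevska Williams and Wein. We also give a deterministic 2.21-approximation. Finally, we rule out a (1+ε, 2+ε)-bicriteria approximation for smooth non-uniform k-center, answering a question of Blauth and Prüßner.

## 1. Introduction

The *burning number* b(G) is the least b for which there are vertices v₀, …, v_{b−1} such that the balls Ball(v_i, i) cover G [4]. The problem resembles k-center, but the number of balls and their radii grow together.

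### Previous results

**Algorithms.** The first guarantee was a factor of 3 [2]. Martinsson [16] and, independently, Lieskovský, Sgall and Feldmann [15] gave randomized algorithms with ratio approaching 2/(1−e⁻²) = 2.313…. Lieskovský [14] obtained a deterministic 2.314-approximation.

**Hardness.** For unweighted graphs, the best NP-hardness factor was 5/3−ε [16]. With edge lengths it was 2−ε [15]. These results left open whether burning, like k-center, has approximation threshold 2.

**Non-uniform k-center** [6]. The input is a finite metric, radii r₁ ≥ … ≥ r_h ≥ 0, and budgets k₁, …, k_h. Let λ* be the least λ such that the metric can be covered using k_i balls of radius λr_i for each level i.

In the *smooth* version, an (A, β)-approximation covers the metric with level-i balls of radius βλ*r_i. For every p, it may use at most A(k₁+…+k_p) balls from the first p levels. See Blauth, Nöbel and Zenklusen [3]. Blauth and Prüßner [5] obtain nearly optimal dilation β with constant budget violation A. They ask whether a (1+ε, 2+ε)-approximation exists.

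### New results

**Theorem 1.** There is an absolute constant δ > 0 such that approximating b(G) within 2+δ is NP-hard, even for connected unweighted graphs of maximum degree 3.

**Theorem 2.** There is a deterministic polynomial-time 2.21-approximation for graph burning, even with arbitrary edge lengths.

**Theorem 3.** Unless P = NP, for no integer A ≥ 1 does smooth non-uniform k-center have a polynomial-time (A, 2+1/(48A))-approximation.

So, assuming P ≠ NP, the threshold for burning is neither 2 nor 2/(1−e⁻²). We do not determine its exact value, and our δ is extremely small.

Theorem 3 with A = 2 answers the question of [5] negatively. More generally, dilation 2+ε requires budget violation Ω(1/ε). This order is tight when the positive radii are within a constant factor of each other (Remark 10).

### Ideas and credit

As in [16], a reduction to burning must stretch distances until they are comparable to the number of centers. In an unweighted graph this means subdividing edges, and the new vertices must then be covered too.

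Jin, Kirkpatrick, Vassilevska Williams and Wein [13] overcame this obstacle for k-center with additive error. They cover the interiors of long paths from auxiliary copies of a gap covering instance, and recursively cover the new paths this creates. The gap absorbs the extra centers. Their radius ratio approaches 2 from below.

We unfold their recursion into private trees (Lemma 5), which create no harmful shortcuts even at radii slightly above twice the optimum. To pass 2, we combine these trees with two further ingredients.

- We split a hypergraph vertex cover instance across many radius classes (Lemma 4). This is related to hardness results for partite hypergraphs [12]. Hypergraph vertex cover was earlier used for asymmetric k-center in [8].
- We use a second gap instance to cover the candidate centers themselves.

The algorithm exploits the same feature: the centers of a fractional solution are themselves fractionally covered.

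## 2. Gap problems and a splitting lemma

We use two published hardness results.

**Fact A** (Dinur, Guruswami, Khot and Regev [9]). For every integer d ≥ 3 and every η > 0, there is a polynomial-time reduction from 3SAT to unweighted hypergraphs D = (V, E), with nonempty edges of size at most d, such that the following holds with n = |V|.

- YES: D has a vertex cover of size less than 2n/d.
- NO: every set of at least ηn vertices contains an edge.

Their YES bound is arbitrarily close to n/(d−1), which is stronger than we need.

**Fact B** (gap vertex cover in bounded degree [1, 7]). For some integer q ≥ 1, there is a polynomial-time reduction from 3SAT to pairs (Q, κ), where Q is a graph of maximum degree 3 and κ is an integer, such that the following holds.

- YES: Q has a vertex cover of size at most κ.
- NO: every vertex cover of Q has size greater than (1+2/q)κ.

We delete isolated vertices of Q. We may assume 1 ≤ κ ≤ |V(Q)| and |E(Q)| ≤ 3κ, since otherwise the instance is easy to decide. Both facts are preserved under taking disjoint copies, with κ scaled accordingly.

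### Facilities and clients

Fix a positive integer t dividing d, and put L = 2t. Take D from Fact A, with enough disjoint copies that

$$k=2n/d$$

is an integer.

A *facility of class j*, for 1 ≤ j ≤ L, is a triple (u, j, i) with u ∈ V and 1 ≤ i ≤ 2^j. We say it lies *above* u.

A *client* c consists of an edge e(c) ∈ E and a choice of one facility above each u ∈ e(c), with at most d/t chosen facilities in each class. These are the *facilities of c*. We include every possible client. There are polynomially many, because d and t are constants.

In the YES case, let U be a vertex cover with |U| < k. Every client has a facility above U, and fewer than 2^j k facilities of class j lie above U.

**Lemma 4.** Suppose D is a NO instance. Suppose that, for each j, at most C·2^j k·d/t facilities of class j are declared *blocked*. If W ⊆ V satisfies |W| ≥ (η+4C/t)n, then some client c has e(c) ⊆ W and no blocked facility.

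*Proof.* Call a pair (u, j) *dead* if all 2^j facilities of class j above u are blocked. Each class has at most Ckd/t = 2Cn/t dead pairs, so there are at most 4Cn in total. Hence at most 4Cn/t vertices belong to t or more dead pairs. After removing these from W, at least ηn vertices remain, and they contain an edge e.

Assign the vertices of e to classes one at a time. Call a class *full* when it has received d/t vertices. Before each assignment, fewer than d vertices have been assigned, so fewer than t classes are full. The next vertex u has more than t classes j with (u, j) not dead. Choose one that is not full, and an unblocked facility above u in that class. These choices define the required client. ∎

## 3. Proof of Theorem 3

This proof shows how the radius classes work when no subdivision is needed. Set

$$t=16A,\qquad L=2t,\qquad d=t2^L,\qquad \eta=\tfrac14,\qquad \beta=2+\frac{2}{3L}=2+\frac1{48A}.$$

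For 1 ≤ j ≤ L, level j has radius r_j = 3L−j and budget 2^j k. A last level has radius 0 and budget equal to the number of facilities. Let K be the total budget.

The points are the facilities and AK+1 copies of every client. Join each client copy to each of its facilities by an edge, of length r_j if the facility has class j. Use shortest-path distances, truncated at 6L.

In the YES case, the facilities above U cover all client copies, and the last level covers all facilities. Thus λ* ≤ 1.

In the NO case, consider any family of balls with radii βr_i that obeys the prefix budgets up to the factor A. Write r₀ = 3L. For 1 ≤ i ≤ L,

$$\beta r_i<2r_i+2=2r_{i-1}\le 6L.$$

Every edge has length at least 2L, so a ball reaches only points within two edges of its center. Process the balls of levels 1, …, L as follows.

- A ball centered at a facility reaches only copies of clients having that facility. *Mark* the vertex of D below it.
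- A level-i ball centered at a copy of c′ reaches another client copy only through a common facility of some class j ≥ i. *Block* all facilities of c′ in these classes.

At most A2^{L+1}k = n/4 vertices are marked. At most 2A·2^j k balls block facilities of class j, and each blocks at most d/t of them.

Apply Lemma 4 with C = 2A and with W the set of unmarked vertices. Its hypothesis holds because η+4C/t = 3/4. The resulting client has a copy that is not the center of any ball, and this copy is uncovered.

An (A, β)-approximation would therefore distinguish YES from NO. ∎

## 4. Proof of Theorem 1

### 4.1 The recursive covering tree

Given a nonempty set e and an integer ℓ ≥ 2, build a rooted tree T(e) as follows. Start with the root. For h = 0, 1, …, ℓ−1 in turn, for every vertex p of depth h and every u ∈ e, attach at p a new path of length ℓ. Label its far end u.

Call these paths *strands*. Their far ends have depth at least ℓ, so they are exactly the leaves. The size of T(e) depends only on ℓ and |e|. We regard edges as unit intervals, so a point may lie inside an edge.

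**Lemma 5.**

1. Every vertex of depth less than ℓ is at distance ℓ from a leaf of each label.
2. Every leaf is at distance at least ℓ from the root and from every other leaf.
3. Every point is at distance less than ℓ from at most ℓ leaves.

*Proof.* Part 1 and the claim about the root hold by construction.

Say that a point z *uses* a strand S if the path from the root to z overlaps S in positive length. If z does not use S, then the path from z to the leaf of S contains all of S.

The strands used by z start at distinct depths in {0, …, ℓ−1}. This proves part 3.

Now take distinct leaves y and y′, with strands S and S′, where S′ starts at least as deep as S. Every strand other than S that y uses starts at a smaller depth than S. So y does not use S′, which proves part 2. ∎

### 4.2 Parameters

With q from Fact B, define the constants

$$t=600q,\qquad L=2t,\qquad \sigma=2^{L+1}+10,\qquad a=3(q+1)\sigma,$$

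$$\ell=2a-\sigma,\qquad R=2\ell+5,\qquad s_j=\ell-2^{j+1}-5\quad(1\le j\le L),$$

$$d=t(\ell+1)R,\qquad \eta=\frac1{12q}.$$

They satisfy

$$s_j\ge s_L=\ell-\sigma+5\ge a,\qquad R-s_L=2a,\qquad R-2s_j=2^{j+2}+15\le12\cdot2^j. \tag{1}$$

Apply Facts A and B to the same formula. This gives a hypergraph D₀ on n₀ vertices and a pair (Q₀, κ₀). Let D consist of dκ₀ copies of D₀, and let (Q, κ) consist of 6qσn₀ copies of (Q₀, κ₀). Then

$$k=2n/d=2\kappa_0n_0,\qquad \kappa=3q\sigma k.$$

We have |E(Q)| ≤ 3κ = 18qσn/d ≤ n. Hence we can fix a map φ: V → E(Q) in which every edge has at least

$$\lfloor n/|E(Q)|\rfloor\ge n/(6\kappa) \tag{2}$$

preimages.

### 4.3 The graph

Create a node for each facility, each client and each vertex of Q. Also create a *guard* g_u for each u ∈ V. Add the following, always with new internal nodes.

1. Join every client to each of its facilities by a path, called an *arm*. Its length is s_j if the facility has class j.
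2. On each such arm of a client c, consider every node at distance at least 5 from c and at least σ from the facility, measured along the arm. Make it the root of a private copy of T(e(c)). Identify every leaf labelled u with g_u.
3. For each facility above u, join it to each of the two endpoints of φ(u) by an arm of length a.

Call this graph Γ₀. A node is *far* if its distance in Γ₀ from every client is at least ℓ+5. Obtain Γ by adding a *hub*, joined to every far node by a new path of length ℓ.

Finally, replace each edge of Γ by a path of k edges. The result is the unweighted graph G. Let G₀ be the part obtained from Γ₀. The construction takes polynomial time.

We reserve the word *node* for vertices of Γ. Through Section 4.5, **distances and radii are measured in units of k edges**. Thus burning provides k distinct radii in each unit interval [i, i+1).

Call facilities and guards *terminals*. The components of G₀ after deleting the terminals are *cells*. Each cell is a tree with one *core*, which is a client or a vertex of Q. Deleting the core splits the cell into *branches*, one per arm, each including the trees attached to that arm. A facility is adjacent to a cell only through its own arm.

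**Lemma 6.** The following hold in G₀.

(a) Consider a path from a terminal y to a client c that contains no other terminal. Either y is a facility of c, of some class j, and the length is s_j; or y = g_u with u ∈ e(c), and the length is at least ℓ+5.

(b) Every facility is at distance at least 2a from every other terminal.

(c) Every vertex is at distance less than ℓ from at most ℓ guards.

(d) The following nodes are far: all guards; all nodes of depth at least ℓ in a copy of T(e); and all nodes in cells with core in Q that are at distance at least σ from every facility.

*Proof.* (a) Apart from y, the path lies in the cell of c. From a facility, it follows an arm. From a guard, it goes from a leaf to the root of a tree, and then travels at least 5 along an arm.

(b) Follow a path from the facility to the first other terminal. If that is a facility, the path contains two arms, each of length at least a. If it is a guard, the path travels at least σ along an arm and then from a root to a leaf. Its length is then at least σ+ℓ = 2a.

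(c) A nontrivial path starting at a guard enters a copy of T(e) through a leaf. If its length is less than ℓ, then by Lemma 5(2) it reaches neither the root nor another leaf. So it stays in that copy and ends in its interior. A vertex is interior to at most one copy, and Lemma 5(3) applies. In particular, the only guard at distance less than ℓ from a guard is itself.

(d) On a path from a guard to a client, consider the last terminal. If it is a guard, apply (a). If it is a facility, apply (b) and 2a ≥ ℓ+5.

A path to a client from a tree node of depth at least ℓ either meets a guard, or reaches the root and then travels at least 5 along an arm.

A path to a client from a node of the third kind travels at least σ to reach a facility. By (a), it then travels at least s_L more, and σ+s_L = ℓ+5. ∎

The guards and the vertices of Q are far, so they are joined to the hub. It follows that G is connected.

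### 4.4 Completeness

**Lemma 7.** In the YES case, b(G) ≤ (ℓ+2)k.

*Proof.* Let U be a vertex cover of D with |U| < k. Assign distinct radii as follows.

| Centers | Radius interval | Number of radii |
|---|---|---|
| The hub and the guards g_u with u ∈ U | [ℓ+1, ℓ+2) | k |
| Class-j facilities above U | [ℓ−2^{j+1}, ℓ−2^j) | 2^j k |
| A vertex cover of Q of size at most κ | [a+σ, ℓ−σ) | 3qσk = κ |

The intervals are disjoint, and each contains enough radii.

We show that every node is within ρ−1 of the center of some ball of radius ρ. This also covers all subdivision vertices.

- Far nodes and nodes on hub paths are within ℓ of the hub.
- A node of depth less than ℓ in a copy of T(e(c)), including the root, is within ℓ of g_u for any u ∈ U ∩ e(c).
- A node within 4 of a client c is within s_j+4 of a chosen facility of c, of some class j. That facility has radius at least s_j+5.
- A node within σ−1 of a facility above u is within a+σ−1 of a chosen endpoint of φ(u).

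By the construction and Lemma 6(d), these cases include every node. ∎

### 4.5 Soundness

**Lemma 8.** In the NO case, b(G) > Rk.

*Proof.* Suppose that balls with distinct radii in {0, 1/k, …, R−1/k} cover all clients. For each integer y with 0 ≤ y ≤ R, at most (R−y)k of them have radius at least y.

**Removing the hub.** The hub is at distance at least ℓ+(ℓ+5) = R from every client. So a shortest path from a center to a client in its ball avoids the hub. Discard balls centered at the hub. Move any center inside a hub path to that path's endpoint in G₀. The balls now cover all clients using distances in G₀, where we work from now on.

**Recording the effect of each ball.** For a ball with center z and radius ρ, do the following.

1. *Mark* every u ∈ V with dist(z, g_u) < ℓ.
2. If z is a facility, or lies in the branch leading to a facility, mark the vertex of D below that facility. If z is a core, do this for one arbitrary branch of its cell.
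3. If z lies in the cell of x ∈ V(Q) and ρ ≥ a+s_L, *select* x.
4. If z lies in the cell of a client c′, then for every j with ρ ≥ 2s_j, *block* the class-j facilities of c′.

By (1), the number of selected vertices is at most

$$(R-a-s_L)k=ak=(1+1/q)\kappa.$$

Therefore more than κ/q edges of Q have no selected endpoint. Otherwise, adding one endpoint of each would give a vertex cover of size at most (1+2/q)κ. By (2), at least n/(6q) vertices u ∈ V have no selected endpoint in φ(u).

By Lemma 6(c), at most (ℓ+1)Rk = 2n/t vertices are marked. Let W be the set of unmarked u such that φ(u) has no selected endpoint. Then

$$|W|\ge\Big(\frac1{6q}-\frac2t\Big)n=\Big(\eta+\frac{48}t\Big)n.$$

By (1), at most 12·2^j k balls block facilities of class j, and each blocks at most d/t. Lemma 4 with C = 12 gives a client c with e(c) ⊆ W and no blocked facility.

**This client is uncovered.** Suppose a ball with center z and radius ρ contains c, and take a shortest path from z to c.

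If the path contains no terminal, then z is in the cell of c. Rule 2 then marks a vertex of e(c), a contradiction. Otherwise, apply Lemma 6(a) to the last terminal on the path.

If this terminal is a guard g_u, then u ∈ e(c) and dist(z, g_u) < R−(ℓ+5) = ℓ. Rule 1 marks u, a contradiction.

So the last terminal is a facility f of c, say of class j and above u. Then

$$\operatorname{dist}(z,f)\le\rho-s_j<R-s_L=2a.$$

By Lemma 6(b), the path from z to f contains no other terminal. Since u is unmarked, z is not f and does not lie in a branch leading to f. Hence z lies in a cell adjacent to f, and the path passes through the core of that cell and along the whole arm to f. There are two cases.

- The core is an endpoint x of φ(u). Then ρ ≥ a+s_j ≥ a+s_L, so x is selected. This contradicts u ∈ W.
- The core is a client having f as a facility. Then ρ ≥ 2s_j, so f is blocked. This contradicts the choice of c. ∎

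### 4.6 Reducing the degree

We return to ordinary, unscaled distances. Let h = ⌈log₂|V(G)|⌉. Since |V(G)| is polynomial in k, we have h = O(log k). By starting with more copies of D₀ if necessary, we may assume 2h(ℓ+2) ≤ k/4.

Replace every node of degree greater than 3 by a complete binary tree of depth h, attaching its incident edges to distinct leaves. The resulting graph G′ is connected, has polynomial size, and has maximum degree 3.

Contracting these trees recovers G and does not increase distances. So b(G′) ≥ b(G), and in the NO case

$$b(G')>(2\ell+5)k.$$

A path of G with fewer than (ℓ+2)k edges contains at most ℓ+2 nodes. It lifts to a path between any preimages of its endpoints, with at most 2h extra edges per node. In the YES case, we may therefore increase every radius in Lemma 7 by 2h(ℓ+2) and cover G′. This gives

$$b(G')\le(\ell+9/4)k.$$

The ratio of the two bounds is 2+2/(4ℓ+9). Theorem 1 follows with δ = 2/(4ℓ+9). ∎

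## 5. Proof of Theorem 2

This section uses only symmetry of distances and the triangle inequality.

### 5.1 A rounding lemma

The following lemma is a fractional form of the counting argument in [14, 15, 16], with an arbitrary supply of radii. We prove it with a potential in the style of Erdős and Selfridge [10].

**Lemma 9.** Let 𝓑 be a family of balls S, with radii r_S and weights x_S ≥ 0. Suppose every point of a set Y lies in balls of total weight at least 1. Let P be a finite multiset of radii, and let H(y) count its elements that are at least y. If

$$\Phi=\sum_{S\in\mathcal B}\frac{x_S}{1+H(2r_S)}<1,$$

then in polynomial time we can cover Y by balls with radii from P, using each element at most once.

*Proof.* If Y is nonempty, choose v ∈ Y. For ρ ∈ P, consider the following step.

- Place Ball(v, ρ), and remove its points from Y.
- Remove ρ from P.
- Remove from 𝓑 every S with v ∈ S and 2r_S ≤ ρ.

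Each removed S lies inside Ball(v, ρ). So the remaining points of Y are still fractionally covered.

We sum the change in Φ over all choices of ρ ∈ P. Fix S and write H = H(2r_S). Its term can change only for the H choices with ρ ≥ 2r_S.

If v ∉ S, the summed change is 0 when H = 0, and otherwise equals

$$x_SH\Big(\frac1H-\frac1{H+1}\Big)=\frac{x_S}{H+1}.$$

If v ∈ S, the summed change equals

$$-\frac{x_SH}{H+1}=\frac{x_S}{H+1}-x_S.$$

The total is at most Φ − Σ_{S∋v} x_S ≤ Φ−1 < 0. Hence P is nonempty, and some choice of ρ decreases Φ. Take that step and repeat. Each step removes a point of Y. ∎

### 5.2 The algorithm

For a positive integer m, consider the following instance of the natural non-uniform k-center linear program [6]. It has variables x_{v,i} ≥ 0 for vertices v and 1 ≤ i ≤ m, and constraints

$$\sum_v x_{v,i}=5\quad\text{for every }i,\qquad \sum_{i=1}^m\ \sum_{v:\operatorname{dist}(v,w)\le5i}x_{v,i}\ge1\quad\text{for every }w.$$

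It is feasible when 5m ≥ b(G): round the five radii 5i−5, …, 5i−1 up to 5i. Find the least feasible m and a solution x. Put

$$N=5m\le b(G)+4,\qquad \alpha=2.2095,\qquad M=\lceil\alpha N\rceil+12.$$

We cover G using distinct radii from {0, …, M−1}.

**Phase 1.** For each i, independently draw three centers from the distribution x_{·,i}/5. Give them radii N+5i, N+5i+1 and N+5i+2.

Call v *absorbed* if it is within 5i of a center drawn at some index i. Then all of Ball(v, N) is covered, and so is every LP ball centered at v.

Let μ_i(v) be the total LP weight at index i of the balls containing v. Since Σ_i μ_i(v) ≥ 1,

$$\Pr[v\text{ is not absorbed}]=\prod_i\big(1-\mu_i(v)/5\big)^3\le e^{-3/5}. \tag{3}$$

**Phase 2.** Let P be the set of unused radii in {0, …, M−1}. It does not depend on the random choices. The LP balls with unabsorbed centers fractionally cover all remaining vertices. Apply Lemma 9 to them.

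It remains to ensure that Φ < 1. On [0, 2], define

$$\psi(z)=\alpha-z-\tfrac35\min(1,\,2-z).$$

This function is positive, decreasing and 1-Lipschitz.

Let y = 10i with 1 ≤ i ≤ m. Phase 1 uses at most (3/5)·min(N, 2N−y)+3 radii that are at least y. Therefore

$$1+H(10i)\ge N\psi(2i/m)+10\ge N\psi\big(2(i-1)/m\big).$$

Combining this with (3), and using that 1/ψ is increasing,

$$\mathbb E\Phi\le\frac{e^{-3/5}}m\sum_{i=1}^m\frac1{\psi(2(i-1)/m)}\le\frac{e^{-3/5}}2\int_0^2\frac{dz}{\psi(z)}.$$

The integral equals

$$\ln\frac{\alpha-0.6}{\alpha-1.6}+\frac52\ln\frac{\alpha-1.6}{\alpha-2}<0.9711+2.6699=3.641,$$

whereas 2e^{3/5} > 3.644. Thus 𝔼Φ < 1.

After any of the draws have been fixed, the conditional expectation of Φ is an explicit sum of products as in (3). We can therefore fix all 3m centers deterministically, one at a time, without increasing it. This gives Φ < 1, and Lemma 9 completes the cover.

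The resulting number of rounds is at most

$$M\le2.2095\,b(G)+22.$$

This is at most 2.21·b(G) when b(G) ≥ 44000. Smaller burning numbers can be computed exactly by exhaustive search, which takes polynomial time. ∎

**Remark 10 (tightness of Theorem 3).** Suppose the positive radii of a non-uniform k-center instance are within a constant factor of each other, as in Section 3. Partition the levels into g = O(1/ε) groups, each spanning a factor of at most 1+ε/2, with the zero radii in a group of their own.

Solve the natural LP at its least feasible dilation λ ≤ λ*. Let P contain gk_i copies of (2+ε)λr_i for each level i. A group of total budget K contributes at most K/(1+gK) < 1/g to Φ. So Lemma 9 gives an (O(1/ε), 2+ε)-approximation. On these instances, the optimal budget violation is therefore Θ(1/ε), unless P = NP.
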